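# Surface waves on a plasma–vacuum interface: a short proof via potential flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Secchi showed that weakly nonlinear waves on the interface between an incompressible plasma and a Maxwell vacuum obey the Hamilton–Il'insky–Zabolotskaya equation. We give a short proof in which the second-order source terms are never computed. The fields on both sides of the interface are built from the potential flow past a wavy wall, and the kernel of the amplitude equation is the symbol of the quadratic Bernoulli term of that flow. The proof gives the second-order terms in closed form.

## 1. Introduction

**Known results.** The main theorem of Secchi [10, Theorem 2] constructs the weakly nonlinear expansion of a plasma–vacuum surface wave through second order. It shows that the interface profile satisfies the nonlocal equation of Hamilton, Il'insky and Zabolotskaya [6], whose kernel is
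$$
\Lambda(k,\ell)=\frac{2|k+\ell|\,|k|\,|\ell|}{|k+\ell|+|k|+|\ell|}.
$$

The proof follows the work of Alì and Hunter [1] on current-vortex sheets and occupies Sections 3–5 of [10]. It computes the Fourier transforms of all quadratic source terms and solves the resulting inhomogeneous systems by eigenvector decompositions and a Green's function. It then imposes a rank condition on a $5\times3$ system for each sign of the frequency, and symmetrizes a long kernel. Only at the end does this kernel collapse to a multiple of $\Lambda$.

Secchi [11] later studied the regularity of the first-order terms. Three-dimensional expansions to all orders were constructed by Pierre and Coulombel [8] for current-vortex sheets, and by Secchi and Yuan [12] for the plasma–vacuum problem. Those works go further and are much longer. Benzoni-Gavage and Coulombel [3] give a streamlined derivation by duality for a different class, variational problems on a fixed half-space. I know of no earlier proof of Secchi's theorem simpler than the original.

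**What is new.** We replace the computation by two observations.

1. Travelling fields on both sides are algebraic functions of the potential flow past a wall. For the vacuum, the wall is reflected and rescaled. This accounts for all quadratic terms at once.
2. Differentiating the linear wave with respect to its speed accounts for the slow time derivative.

No inhomogeneous differential equation has to be integrated, and no adjoint problem or rank condition appears. The proof also covers zero phase velocity and zero plasma magnetic field, by which the formulas of [10] divide. It settles the case of a double root of the dispersion relation as well.

The ingredients are classical: the reduction of field-aligned steady MHD to hydrodynamics [5, 9], the Prandtl–Glauert rescaling, and the expansion of a harmonic function about a flat boundary, as in [4]. That the coefficient of the slow derivative is proportional to the derivative of the Lopatinskii determinant was shown in other settings in [2]. No result of these papers, or of [10], is used below.

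Section 3 contains the whole proof. For completeness, Section 5 also proves the local existence theorem and blow-up criterion of [10], by Hunter's energy method [7].

## 2. The theorem

### The problem

The plasma occupies $x_2>\zeta(x_1,t)$, where
$$
\begin{gathered}
v_t+v\cdot\nabla v-B\cdot\nabla B+\nabla q=0,\qquad
B_t+v\cdot\nabla B-B\cdot\nabla v=0,\\
\operatorname{div}v=\operatorname{div}B=0.
\end{gathered}\tag{1}
$$
In the vacuum $x_2<\zeta$,
$$
\begin{gathered}
\nu\partial_tH_1+\partial_2E=0,\qquad \nu\partial_tH_2-\partial_1E=0,\\
\nu\partial_tE-\partial_1H_2+\partial_2H_1=0,\qquad \operatorname{div}H=0,
\end{gathered}\tag{2}
$$
with $\nu>0$ fixed. On the interface, with $N=(-\partial_1\zeta,1)$,
$$
\zeta_t-v\cdot N=0,\qquad B\cdot N=H\cdot N=0,\qquad E-\nu\zeta_tH_1=0,\tag{3}
$$
$$
J:=q-\tfrac12\big(|H|^2-E^2\big)=0.\tag{4}
$$

Write $W=(v,B,q;H,E)$ and $e_1=(1,0)$. The basic state is $\zeta=0$ and
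$$
W^0=(ue_1,\,be_1,\,h^2/2;\ he_1,\,0),\qquad h\ne0.
$$
For a speed $\mu$ with $\nu|\mu|<1$, put
$$
c=\mu-u,\qquad d=c^2-b^2,\qquad \sigma=\sqrt{1-\nu^2\mu^2},\qquad \Delta(\mu)=d-h^2\sigma .
$$
Fix a real root $\lambda$ of $\Delta$ with $\nu|\lambda|<1$. Unless $\mu$ is being varied, these quantities are evaluated at $\mu=\lambda$. There $d=h^2\sigma>0$, and hence $c\neq0$.

### Expansions

Let $\theta=x_1-\lambda t$, $\tau=\varepsilon t$ and $\eta=x_2-\zeta$. As in [10], we seek
$$
\begin{aligned}
\zeta&=\varepsilon\varphi(\theta,\tau)+\varepsilon^2\chi(\theta,\tau),\\
W&=W^0+\varepsilon W^{(1)}(\theta,\eta,\tau)+\varepsilon^2W^{(2)}(\theta,\eta,\tau).
\end{aligned}\tag{5}
$$
All functions are real, and smooth with values in $H^\infty(\mathbb R_\theta)=\bigcap_sH^s$. The slow time $\tau$ ranges over an interval $I$. A field is *decaying* if it and its derivatives tend to $0$ in $L^2(d\theta)$ as $|\eta|\to\infty$, locally uniformly in $\tau$.

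We call (5) an *asymptotic solution* if $W^{(1)},W^{(2)}$ are decaying and the coefficients of $\varepsilon$ and $\varepsilon^2$ in (1)–(4) vanish. The residuals are polynomials in $\varepsilon$ with bounded coefficients. An asymptotic solution therefore satisfies (1)–(4) up to $O(\varepsilon^3)$, uniformly for $\varepsilon t$ in compact subsets of $I$.

This order-by-order meaning is the one used in [10]. Neither that paper nor this one estimates the distance to an exact solution.

### Notation

We use $\hat f(k)=\frac1{2\pi}\int fe^{-ik\theta}d\theta$, so that $\widehat{fg}=\hat f*\hat g$. Let $D$ and $\mathbb H$ be the Fourier multipliers $|k|$ and $-i\operatorname{sgn}k$. Thus $D=\mathbb H\partial_\theta$ and $D^2=-\partial_\theta^2$.

Superscripts $+$ and $-$ denote the plasma part ($y\ge0$) and the vacuum part ($y\le0$) of a field. Set
$$
\begin{aligned}
Mf&=e^{-yD}(Df,\ f_\theta),\\
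R^+_\mu f&=\big(-cMf,\ bMf,\ -d\,e^{-yD}Df\big),\\
R^-_\mu f&=h\,e^{\sigma yD}\big(-\sigma Df,\ f_\theta,\ -\nu\mu f_\theta\big).
\end{aligned}
$$
With $R=R_\lambda$ and $\sigma'=-\nu^2\lambda/\sigma$, set also
$$
\begin{aligned}
P^+(f)&=R^+(fDf)-\big(0,0,0,0,\tfrac d2|Mf|^2\big),\\
P^-(f)&=-\sigma R^-(fDf),\\
G^+f&=e^{-yD}\big(\mathbb Hf,\ f,\ 0,\ 0,\ 2c\,\mathbb Hf\big),\\
G^-f&=h\,e^{\sigma yD}\big[(\sigma'\mathbb Hf,\ 0,\ \nu f)+\sigma' yD(\sigma\mathbb Hf,\ -f,\ \nu\lambda f)\big].
\end{aligned}
$$
These fields are decaying, by dominated convergence in $k$ and because $H^\infty$ is an algebra. The operator $G$ is chosen so that
$$
\partial_\mu R_\mu\big|_{\mu=\lambda}=-G\,\partial_\theta .\tag{6}
$$

**Theorem 1.** *Given $\varphi$ and $\chi$, there is an asymptotic solution (5) if and only if*
$$
\kappa\,\hat\varphi_\tau(k)+i\operatorname{sgn}(k)\int_{\mathbb R}\Lambda(k-\ell,\ell)\,\hat\varphi(k-\ell)\,\hat\varphi(\ell)\,d\ell=0,\tag{7}
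$$
*where*
$$
\kappa=-\frac{\Delta'(\lambda)}{d(1+\sigma)}=-\frac1{1+\sigma}\Big(\frac{2(\lambda-u)}{d}+\frac{\nu^2\lambda}{\sigma^2}\Big).
$$
*The fields are then unique. They are given, with $y=\eta$, by*
$$
W^{(1)}=R\varphi,\qquad
W^{(2)}=R\chi+P(\varphi)+G\varphi_\tau+\varphi\,\partial_\eta W^{(1)}.\tag{8}
$$
*The interface is $x_2=\varepsilon\varphi(x_1-\lambda t,\varepsilon t)+O(\varepsilon^2)$ for $\varepsilon t$ in compact subsets of $I$.*

If $\kappa\ne0$, taking $\tau/\kappa$ as the time variable turns (7) into the normalized equation of [10], in which $\kappa=1$. The case $\kappa=0$ is treated in Section 4.

## 3. Proof of Theorem 1

Throughout, $\equiv$ denotes equality modulo $\varepsilon^3$.

### Step 1. The form of the equations

It is easier to use $y=x_2$ than $\eta$. The substitution $y=\eta+\zeta$, expanded by Taylor's formula, respects products and the chain rule, and acts by
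$$
\varepsilon F_1+\varepsilon^2F_2\ \longmapsto\ \varepsilon F_1+\varepsilon^2(F_2+\varphi\,\partial_yF_1)\pmod{\varepsilon^3}.
$$
This map is invertible, so a residual vanishes through second order in one variable exactly when it does in the other. We may therefore work with $W^0+\varepsilon W_1+\varepsilon^2W_2$ as a function of $(\theta,y,\tau)$, where
$$
W^{(1)}=W_1,\qquad W^{(2)}=W_2+\varphi\,\partial_yW_1.\tag{9}
$$
Now $\partial_t=-\lambda\partial_\theta+\varepsilon\partial_\tau$, and values on the interface are computed by Taylor expansion at $y=0$.

Write the linearization of (1)–(3) at the basic state as $A\partial_t+L_0$. It acts on pairs consisting of a field and a displacement, and it includes the boundary conditions (3). The operators $A$ and $L_0$ have constant coefficients and contain no time derivative. Put
$$
L_\mu=L_0-\mu A\partial_\theta .
$$
The linearization of (4) is $jW=(q-hH_1)|_{y=0}$. The equations at orders $\varepsilon$ and $\varepsilon^2$ are then
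$$
L_\lambda(W_1,\varphi)=0,\qquad jW_1=0,\tag{10}
$$
$$
L_\lambda(W_2,\chi)+A\partial_\tau(W_1,\varphi)+\mathcal N(W_1,\varphi)=0,\tag{11}
$$
$$
jW_2+\mathcal N_J(W_1,\varphi)=0.\tag{12}
$$
Here $\mathcal N$ and $\mathcal N_J$ collect the quadratic terms. They contain no $\tau$-derivative, since that would cost another factor $\varepsilon$. So they act at each fixed $\tau$, which is all we need to know about them.

### Step 2. Uniqueness

*If $W$ is decaying and $L_\lambda(W,0)=0$, then $W=0$.*

In the plasma the equations include
$$
cv_\theta+bB_\theta=\nabla q,\qquad cB_\theta+bv_\theta=0,\qquad \operatorname{div}v=0,\qquad v_2|_{y=0}=0.
$$
Hence $d\,v_\theta=c\nabla q$. So $q$ is harmonic with $q_y|_{y=0}=0$, and $\hat q=C(k)\cosh ky$. Decay forces $q=0$. Then $v_\theta=B_\theta=0$, and $v=B=0$ because they lie in $L^2(d\theta)$.

In the vacuum the second and third Maxwell equations give $E=-\nu\lambda H_2$ and $\partial_yH_1=\sigma^2\partial_\theta H_2$. With $\operatorname{div}H=0$ this yields
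$$
(\partial_y^2+\sigma^2\partial_\theta^2)H_2=0 .
$$
Since $H_2|_{y=0}=0$, we have $\hat H_2=C(k)\sinh\sigma ky$, and decay forces $H_2=0$. Then $E=0$ and $\partial_\theta H_1=0$, so $H_1=0$.

### Step 3. Potential flow past a wall

For $f\in H^\infty(\mathbb R)$ define
$$
m[f]=e_1+\varepsilon Mf+\varepsilon^2M(fDf).
$$
Every field $Mg$ is divergence free and curl free, and hence so is $m=m[f]$. On the wall $y=\varepsilon f$, Taylor's formula gives
$$
\begin{aligned}
m_1&\equiv1+\varepsilon Df+\varepsilon^2\big(D(fDf)+ff_{\theta\theta}\big),\\
m_2&\equiv\varepsilon f_\theta+\varepsilon^2\big((fDf)_\theta-fDf_\theta\big)=\varepsilon f_\theta(1+\varepsilon Df).
\end{aligned}
$$
Therefore, on the wall,
$$
m_2\equiv\varepsilon f_\theta\,m_1,\qquad \tfrac12\big(|m|^2-1\big)\equiv\varepsilon Df+\varepsilon^2Q(f),\tag{13}
$$
where
$$
Q(f)=D(fDf)+ff_{\theta\theta}+\tfrac12(Df)^2+\tfrac12f_\theta^2 .
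$$

The symmetric bilinear symbol of $Q$ is
$$
\tfrac12\Big(|k+\ell|\,(|k|+|\ell|)-k^2-\ell^2+|k\ell|-k\ell\Big),
$$
and this equals $\Lambda(k,\ell)$. Indeed, both expressions are symmetric and even, so we may assume $k\ge|\ell|$. Both then equal $k\ell$ if $\ell\ge0$, and $-\ell(k+\ell)$ if $\ell<0$. Thus
$$
\widehat{Q(f)}(k)=\int\Lambda(k-\ell,\ell)\,\hat f(k-\ell)\,\hat f(\ell)\,d\ell.\tag{14}
$$

### Step 4. Travelling fields

In this step $\mu$ is any speed with $\nu|\mu|<1$. We take $\theta=x_1-\mu t$ and $\zeta=\varepsilon f(\theta)$, so that $\partial_t=-\mu\partial_\theta$. Let
$$
m=m[f](\theta,y),\qquad \tilde m=m[-\sigma f](\theta,-\sigma y),
$$
and define
$$
\begin{gathered}
v=\mu e_1-cm,\qquad B=bm,\qquad q=\tfrac12h^2-\tfrac d2\big(|m|^2-1\big),\\
H=h\,(\tilde m_1,\,-\tilde m_2/\sigma),\qquad E=-\nu\mu H_2 .
\end{gathered}\tag{15}
$$
By the definitions in Section 2, these fields are $W^0+\varepsilon R_\mu f+O(\varepsilon^2)$. For $\mu=\lambda$, their $\varepsilon^2$ coefficient is $P(f)$. We check that they satisfy (1)–(3), and compute $J$.

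*Plasma.* Both $v$ and $B$ are divergence free. We have $\partial_t+v\cdot\nabla=-c\,m\cdot\nabla$ and $B\cdot\nabla=b\,m\cdot\nabla$, so the terms of the induction equation cancel. The momentum equation becomes
$$
d\,\big(m\cdot\nabla m-\tfrac12\nabla|m|^2\big)=0,
$$
which holds because $m$ is curl free.

*Vacuum.* Since $m[-\sigma f]$ is divergence free and curl free,
$$
\operatorname{div}H=0,\qquad \partial_yH_1=\sigma^2\partial_\theta H_2.
$$
With $E=-\nu\mu H_2$, system (2) reduces to exactly these two equations.

*Interface.* Apply the first identity of (13) to $f$ and to $-\sigma f$. It gives $m\cdot N\equiv0$ and $H_2\equiv\zeta_\theta H_1$. Hence
$$
B\cdot N\equiv H\cdot N\equiv0,\qquad v\cdot N\equiv-\mu\zeta_\theta=\zeta_t,\qquad E\equiv\nu\zeta_tH_1 .
$$

*Pressure jump.* We have $|H|^2-E^2=H_1^2+\sigma^2H_2^2=h^2|\tilde m|^2$. The second identity of (13), applied to $f$ and to $-\sigma f$, gives
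$$
\begin{aligned}
J&=-\tfrac d2\big(|m|^2-1\big)-\tfrac{h^2}2\big(|\tilde m|^2-1\big)\\
&\equiv-\varepsilon\,\Delta(\mu)Df-\varepsilon^2(d+h^2\sigma^2)\,Q(f).
\end{aligned}
$$

At order $\varepsilon$, these facts say that for every $\mu$
$$
L_\mu(R_\mu f,f)=0,\qquad jR_\mu f=-\Delta(\mu)Df.\tag{16}
$$
At order $\varepsilon^2$, with $\mu=\lambda$ and hence $h^2\sigma^2=d\sigma$, they say that
$$
\begin{aligned}
L_\lambda(P(f),0)+\mathcal N(Rf,f)&=0,\\
jP(f)+\mathcal N_J(Rf,f)&=-d(1+\sigma)Q(f).
\end{aligned}\tag{17}
$$

### Step 5. The slow time derivative

The identities (16) are identities between Fourier symbols that are smooth in $\mu$. Differentiate them at $\mu=\lambda$, using (6) and $\partial_\mu L_\mu=-A\partial_\theta$. Every term contains the factor $-\partial_\theta$, which is injective on $L^2$. Cancelling it gives
$$
L_\lambda(Gf,0)+A(Rf,f)=0,\qquad jGf=\Delta'(\lambda)\,\mathbb Hf.\tag{18}
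$$

### Step 6. Conclusion

By (16) and $\Delta(\lambda)=0$, the field $W_1=R\varphi$ solves (10). By Step 2 it is the only decaying solution.

Now add (16) with $\mu=\lambda$ and $f=\chi$, (17) with $f=\varphi$, and (18) with $f=\varphi_\tau$. The sum of the first identities says that
$$
W_2=R\chi+P(\varphi)+G\varphi_\tau
$$
solves (11). By Step 2 it is the only decaying solution. The sum of the second identities says that the one remaining equation, (12), is
$$
\Delta'(\lambda)\,\mathbb H\varphi_\tau-d(1+\sigma)\,Q(\varphi)=0.
$$
By (14) this is equivalent to (7). Finally, (9) gives (8). $\qquad\blacksquare$

## 4. Comparison with the original statement

**Hypotheses.** In [10], $(u,b,h)$ is written $(v_1^0,B_1^0,H_1^0)$ and is assumed to lie in case (3) or (4) of Lemma 1 there. In those cases $h\ne0$, and their only role is to provide a root with $\nu|\lambda|<1$. Theorem 1 holds for every such root.

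**Divergence constraints.** We have kept the constraints on $B$ and $H$ among the equations, and our fields satisfy them. For $\lambda\neq0$ the theorem is unchanged if they are omitted from the perturbation equations, as in [10]. Indeed, Step 2 does not use $\operatorname{div}B=0$, and in that step $\operatorname{div}H=0$ follows from the first two Maxwell equations.

**Exact solutions.** Suppose a family of exact solutions has the form (5), with decaying coefficients, up to remainders that are $O(\varepsilon^3)$ in $C^1$ in the variables $(\theta,\eta,\tau)$. Its truncation is then an asymptotic solution, so (7) and (8) hold for it.

**Double roots.** The hypotheses of [10] allow $\Delta'(\lambda)=0$, where time cannot be rescaled. In that case (7) says $Q(\varphi)=0$. But, as $k\to0$,
$$
\frac{\widehat{Q(\varphi)}(k)}{|k|}
=\int\frac{2|k-\ell|\,|\ell|}{|k|+|k-\ell|+|\ell|}\,\hat\varphi(k-\ell)\hat\varphi(\ell)\,d\ell
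\ \longrightarrow\ \int|\ell|\,|\hat\varphi(\ell)|^2\,d\ell .
$$
This holds because the fraction is at most $|\ell|$ and tends to $|\ell|$, and translation is continuous in $L^2$. Hence $\varphi=0$. So the normalized equation holds at a double root too, but there is no nonzero profile in this scaling.

## 5. Local existence for the amplitude equation

This section is independent of Section 3. It proves [10, Theorem 3 and Lemma 4] by the method of Hunter [7], including the approximation argument.

Take $\kappa=1$ and $\psi=D^{1/2}\varphi$. Then (7) becomes
$$
\psi_\tau+\partial_\theta a(\psi,\psi)=0,\qquad
\widehat{a(f,g)}(k)=\int S(k-\ell,\ell)\hat f(k-\ell)\hat g(\ell)\,d\ell,\tag{19}
$$
where $S(k,\ell)=\Lambda(k,\ell)\,|k\ell(k+\ell)|^{-1/2}$. Write
$$
\|f\|=\|\hat f\|_{L^2},\qquad \|f\|_{H^s}^2=\|f\|^2+\|D^sf\|^2,\qquad X(f)=\big\||k|^{3/2}\hat f\big\|_{L^1}.
$$

**Theorem 2.** *Let $s>2$ and let $\psi_0\in H^s(\mathbb R)$ be real. Then (19) has a unique solution $\psi\in C(I;H^s)\cap C^1(I;H^{s-1})$ with $\psi(0)=\psi_0$, where*
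$$
I=(-\tau_*,\tau_*),\qquad \tau_*^{-1}=K_s\|\psi_0\|^{1-2/s}\|\psi_0\|_{H^s}^{2/s},
$$
*and $K_s$ depends only on $s$. A solution on $[0,T)$, $T<\infty$, continues past $T$ if $\int_0^TX(\psi)\,d\tau<\infty$. This holds in particular if $\int_0^T\|D^{s'}\psi\|^{2/s'}d\tau<\infty$ for some $s'>2$.*

**Proof.** *Inequalities.* Splitting the integral at $|k|=\rho$ and using Cauchy–Schwarz gives $X(f)\le C_s(\rho^2\|f\|+\rho^{2-s}\|D^sf\|)$. Optimizing in $\rho$,
$$
X(f)\le C_s\|f\|^{1-2/s}\|D^sf\|^{2/s}.\tag{20}
$$

Let $k_1+k_2+k_3=0$, and order the three moduli as $\alpha\le\beta\le\gamma=\alpha+\beta$. Then
$$
S(k_1,k_2)=(\alpha\beta/\gamma)^{1/2}\le\alpha^{1/2}.
$$
In particular $S$ is symmetric in $k_1,k_2,k_3$. This bound, together with $|k_3|^r\le C_r(|k_1|^r+|k_2|^r)$ and Young's inequality, shows that $a:H^r\times H^r\to H^r$ is bounded for $r>1$. The mean value theorem and $\gamma\le2\beta$ give
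$$
\Big|\sum_{p=1}^3k_p|k_p|^{2s}\Big|=\gamma^{2s+1}-\beta^{2s+1}-\alpha^{2s+1}\le(2s+1)2^s\,\alpha\beta^s\gamma^s.\tag{21}
$$
Finally, for real $f,g\in H^s$, symmetrizing in $k_2,k_3$ gives
$$
\begin{aligned}
|\langle\partial_\theta a(f,g),g\rangle|
&=\tfrac12\Big|\iint k_1S\,\hat f(k_1)\hat g(k_2)\hat g(k_3)\,dk_1dk_2\Big|\\
&\le\tfrac12X(f)\|g\|^2 .
\end{aligned}\tag{22}
$$

*Uniqueness.* Apply (22) with $f$ the sum and $g$ the difference of two solutions. Gronwall's inequality gives uniqueness among solutions that are continuous in $L^2$ and locally bounded in $H^s$.

*Existence.* Let $\Pi_n$ be the projection onto frequencies $|k|\le n$. In $\Pi_nL^2$ solve the ordinary differential equation
$$
\partial_\tau\psi_n+\Pi_n\partial_\theta a(\psi_n,\psi_n)=0,\qquad \psi_n(0)=\Pi_n\psi_0.
$$
For an even weight $w$, the symmetry of $S$ gives
$$
\frac{d}{d\tau}\int w|\hat\psi_n|^2dk=\frac{2i}3\iint\Big(\sum_{p=1}^3k_pw(k_p)\Big)S\prod_{p=1}^3\hat\psi_n(k_p)\,dk_1dk_2 .
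$$
Taking $w=1$ shows that $\|\psi_n\|$ is constant. Taking $w=|k|^{2s}$ and using (21), $S\le\alpha^{1/2}$ and Young's inequality gives
$$
\Big|\frac{d}{d\tau}\|\psi_n\|_{H^s}^2\Big|\le C_sX(\psi_n)\|\psi_n\|_{H^s}^2 .\tag{23}
$$
By (20), unless $\psi_n=0$,
$$
\Big|\frac d{d\tau}\|\psi_n\|_{H^s}^{-2/s}\Big|\le K_s\|\psi_0\|^{1-2/s}.
$$
So the $\psi_n$ exist on $I$ and are uniformly bounded in $H^s$ on compact subintervals.

On such a subinterval, $\psi_n$ solves (19) up to an error $O(n^{1-s})$ in $L^2$. By (22) and Gronwall's inequality the sequence converges uniformly in $L^2$. By interpolation it converges uniformly in $H^r$ for every $r<s$. The limit $\psi$ solves (19), conserves $\|\psi\|$, and is locally bounded and weakly continuous in $H^s$.

*Continuity and continuation.* By (20), $X(\psi_n)\to X(\psi)$ locally uniformly. So (23) and Fatou's lemma give
$$
\|\psi(\tau_1)\|_{H^s}^2\le\|\psi(\tau_0)\|_{H^s}^2\exp\Big(C_s\Big|\int_{\tau_0}^{\tau_1}X(\psi)\,d\tau\Big|\Big)\tag{24}
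$$
for $\tau_0=0$. By uniqueness we may restart the construction at any time, with a lifespan bounded below while the $H^s$ norm stays bounded. Hence (24) holds for any two times in an interval of existence.

The $H^s$ norm is therefore continuous. With weak continuity this gives $\psi\in C(I;H^s)$, and (19) gives $\psi\in C^1(I;H^{s-1})$. If $\int_0^TX(\psi)\,d\tau<\infty$, then (24) bounds the $H^s$ norm on $[0,T)$, and restarting near $T$ continues the solution. The last assertion follows from (20) with $s'$ in place of $s$. $\qquad\blacksquare$

In particular, when $\kappa\neq0$, Theorem 1 applies to every initial profile $\varphi_0\in H^\infty$. Take $\psi_0=D^{1/2}\varphi_0$. Since (23) holds for every $s>2$, the solution $\psi$ is smooth on $I$ with values in $H^\infty$. Then
$$
\varphi=\varphi_0+\int_0^\tau\mathbb HD^{1/2}a(\psi,\psi)\,d\tau'
$$
satisfies $D^{1/2}\varphi=\psi$ and solves (7) with $\kappa=1$. After rescaling time, (8) gives an asymptotic solution on a time interval of length of order $1/\varepsilon$.
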